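\documentclass{article}

\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\BB}{\mathbb B}
\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\Ainf}{\mathbb A_{\mathrm{inf}}}
\newcommand{\Acris}{\mathbb A_{\mathrm{cris}}}
\newcommand{\OA}{\mathcal O\mathbb A_{\mathrm{cris}}}
\newcommand{\OB}{\mathcal O\mathbb B}
\newcommand{\calC}{\mathcal C}
\newcommand{\calG}{\mathcal G}
\newcommand{\calH}{\mathcal H}
\newcommand{\calK}{\mathcal K}
\newcommand{\calM}{\mathcal M}
\newcommand{\calN}{\mathcal N}
\newcommand{\calP}{\mathcal P}
\newcommand{\calT}{\mathcal T}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\pf}{\mathrm{pf}}
\newcommand{\hot}{\mathbin{\widehat\otimes}}
\newcommand{\vs}{\vspace{1ex}}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
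\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Frac}{Frac}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{Galois cohomology of de Rham representations of local fields with imperfect residue fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $V$ be a de Rham representation of a complete discrete valuation field of mixed characteristic $(0,p)$ whose residue field has a finite $p$-basis. We show that, after a finite extension of the field, the Galois cohomology of $V$ is computed in all degrees by an explicit complex built from its filtered $(\phi,N,\nabla)$-module. This determines the kernels and images of the higher Bloch-Kato exponential maps and of their duals. Over the original field, it implies that $H^i(L,V)\cong H^{i-1}_{\dR}(V)$ for every $i$ outside an interval given by the Hodge-Tate weights. The same results hold for crystalline representations in the relative situation.
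\end{abstract}

\tableofcontents

%++++++++++++++++++++++++++++++++

\section{Introduction}

\subsection{Statement of the main results}

Let $p$ be a prime, $F$ a finite extension of $\QQ_p$, and $V$ a de Rham representation of its absolute Galois group $\calG_F$. Consider the exponential map of Bloch and Kato~\cite{BK} and the dual exponential map of Kato~\cite{Ka93},
\[
\DD_{\dR}(V)/\Fil^0\xrightarrow{\ \exp\ }H^1(F,V)\xrightarrow{\ \exp^*\ }\Fil^0\DD_{\dR}(V).
\]
Together with Frobenius and monodromy, they account for the whole of $H^1(F,V)$. In particular, $\exp$ is an isomorphism for the twists $V(r)$ with $r\gg0$, and $\exp^*$ is an isomorphism for those with $r\ll0$. One proves this by counting dimensions, using local duality and the Euler characteristic formula.
\vs

Now let $L$ be a complete discrete valuation field of characteristic $0$ whose residue field $k$ has characteristic $p$ and satisfies $[k:k^p]=p^m$. For a de Rham representation $V$ of $\calG_L$, the space $\DD_{\dR}(V)$ carries a connection. Write
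\[
M_L=\DD_{\dR}(V)\otimes\Omega^\bullet,\qquad F^0M_L=\Fil^{-\bullet}\DD_{\dR}(V)\otimes\Omega^\bullet,\qquad H^i_{\dR}(V)=H^i(M_L).
\]
Building on work of Hyodo~\cite{Hy86}, Kato~\cite{Ka99} and Brinon~\cite{Br06}, Zerbes~\cite{Ze} constructed exponential and dual exponential maps in all degrees, and related the latter to the $(\phi,G)$-module of $V$. Their main components, refined by the Hodge filtration, are maps
\begin{equation}\label{maps}
H^{i-1}(M_L/F^0)\xrightarrow{\ \exp\ }H^i(L,V)\xrightarrow{\ \exp^*\ }H^{i-1}(F^0M_L),
\end{equation}
which we recall in Section~\ref{expdef}. Their kernels and images are not determined in~\cite{Ze}. For $m>0$ the groups in~\eqref{maps} are usually of infinite dimension, so the classical argument is not available.
\vs

In this paper, we determine these kernels and images by computing the Galois cohomology of $V$ itself. Call $L$ \emph{standard} if $L=L_0\otimes_{K_0}K$, where $L_0$ is the fraction field of a Cohen ring of $k$, $K_0=W(\bigcap_nk^{p^n})[1/p]$, and $K/K_0$ is finite and totally ramified. By Epp's theorem and the $p$-adic monodromy theorem of Morita and Ohkubo, $L$ becomes standard and $V$ becomes semistable after a finite Galois extension. We also count small affinoid algebras with good reduction as standard (see Section~\ref{standard}), so that the relative situation is treated at the same time.

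Let $L$ be standard and $V$ semistable. The complex $M=\DD_{\st}(V)\otimes\Omega^\bullet$ carries operators $\phi$ and $N$, and $M_L=M\otimes_{K_0}K$. The normalised trace $[K:K_0]^{-1}\Tr_{K/K_0}$ gives a map of complexes $\tau:M_L\to M$. Define $\calT(V)$ to be the total complex of
\begin{equation}\label{complex}
M\xrightarrow{\ d_0\ }M\oplus M\oplus(M_L/F^0)\oplus F^0M_L\xrightarrow{\ d_1\ }M,
\end{equation}
where
\[
d_0(x)=\big(Nx,\,(1-\phi)x,\,x\bmod F^0,\,0\big),\qquad d_1(a,b,c,y)=(1-p\phi)a-Nb+\tau(y).
\]
If the fourth summand is left out, one obtains the usual syntomic complex $\calT_{\st}(V)\subset\calT(V)$. We denote its cohomology by $H^i_{\st}(L,V)$.

\begin{thm}\label{main}
Let $L$ be standard, and let $V$ be a semistable representation of $\calG_L$. Then the continuous cochain complex $\calC^\bullet(\calG_L,V)$ is homotopy equivalent to $\calT(V)$ as a complex of $\QQ_p$-Banach spaces. Up to sign, $\exp$ is induced by the inclusion of the third summand in~\eqref{complex}, and $\exp^*$ by the projection onto the fourth. In particular, there is a long exact sequence
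\begin{equation}\label{les}
\cdots\to H^i_{\st}(L,V)\to H^i(L,V)\xrightarrow{\ \exp^*\ }H^{i-1}(F^0M_L)\xrightarrow{\ \tau\ }H^{i+1}_{\st}(L,V)\to\cdots.
\end{equation}
\end{thm}

There is no restriction on $p$, on the ramification of $K$, on the Hodge-Tate weights or on the degree. Because the equivalence is continuous, it also determines the groups $H^i(L,T/p^n)$ for a lattice $T\subset V$, up to a power of $p$ which does not depend on $n$ (Corollary~\ref{torsion}). The following consequence holds over every field with a finite $p$-basis, standard or not.

\begin{thm}\label{iso}
Suppose either that $L$ is a complete discrete valuation field of mixed characteristic whose residue field has a finite $p$-basis and $V$ is de Rham, or that $L$ is standard and $V$ is semistable. Assume that the Hodge-Tate weights of $V$ lie in $[h_0,h_1]$.

(i) For $i<h_0$, the map $\exp$ gives an isomorphism $H^{i-1}_{\dR}(V)\cong H^i(L,V)$. For $i=h_0$, the map $\exp$ in~\eqref{maps} is injective.

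(ii) For $i>h_1+1$, the map $\exp^*$ gives an isomorphism $H^i(L,V)\cong H^{i-1}_{\dR}(V)$. For $i=h_1+1$, the map $\exp^*$ in~\eqref{maps} is surjective.
\end{thm}

For example, $H^i(L,\QQ_p(r))\cong H^{i-1}(\Omega^\bullet_L)$ for all $r\in\ZZ$ and all $i\neq r,r+1$. The two remaining degrees are described in Corollary~\ref{twists}, and a version for smooth formal schemes is given in Corollary~\ref{global}.
\vs

Earlier comparisons between syntomic and Galois cohomology hold in low degrees, where $F^0M_L$ does not contribute to~\eqref{les}. For $\QQ_p(r)$ and $i\leq r$ they are due to Kato, Kurihara, Tsuji and Colmez-Nizio{\l} (see~\cite{Ts,CN}), and part (i) of Theorem~\ref{iso} for $\QQ_p(r)$ on affinoids is in~\cite{CN}. Abhinandan~\cite{Ab} treats crystalline coefficients of finite height in a similar range. For $H^1$ and representations coming from the constant subfield, there are results of Miki~\cite{Mi}, Hyodo~\cite{Hy87} and Ohkubo~\cite{Oh}. The closest result in all degrees is due to Hauck~\cite{Ha}. For partially proper rigid spaces over $\QQ_p$, he gives a cartesian square which expresses the difference between syntomic and pro-\'etale cohomology in terms of Hodge-Tate stacks. The sequence~\eqref{les} is a counterpart of that square for fields and affinoids, which are not partially proper. The identification of its connecting map with the trace is what turns it into a formula for $H^i(L,V)$.
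\vs

The proof rests on a calculation of the Galois cohomology of certain rings of periods, carried out in Section~\ref{cohomology}. Its geometric part is a variant of the acyclicity theorem of Andreatta and Brinon~\cite{AB}, proved by the method of~\cite[\S9]{BMS} (see also~\cite{Bo}). Its arithmetic part uses Berger's differential operator~\cite{Be02}, and is close to the calculations of Colmez, Gilles and Nizio{\l}~\cite{CGN} for perfect residue fields. It identifies Galois cohomology with the de Rham cohomology of an annulus, with a logarithmic pole at $t=0$. The residue at this pole gives the summand $F^0M_L$, and the trace in~\eqref{complex} expresses the residue theorem.
\vs

\noindent{\bf Remark.} For a general pair $(L,V)$, Theorem~\ref{main} applies over a finite Galois extension $L'$, and $H^i(L,V)=H^i(L',V)^{\Gal(L'/L)}$. We do not construct an action of $\Gal(L'/L)$ on the complex itself, and we do not discuss cup products.

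\subsection{Notation}

\begin{itemize}
\item We write $\chi$ for the cyclotomic character, and $\QQ_p(1)$ has Hodge-Tate weight $1$. Thus the weights of $V$ lie in $[h_0,h_1]$, for integers $h_0\leq h_1$, if $\Fil^{-h_1}\DD_{\dR}(V)=\DD_{\dR}(V)$ and $\Fil^{1-h_0}\DD_{\dR}(V)=0$.
\item For a profinite group $G$, we denote by $\calC^\bullet(G,-)$ the complex of continuous cochains, and by $\partial$ its differential. If the argument is a complex, we take the total complex.
\item For a map of complexes $f$, we write $\fib(f)$ for its mapping cone shifted by $[-1]$.
\item Rings of periods with a connection carry the prefix $\mathcal O$. Our $\BB_{\dR}$ and $\OB_{\dR}$ are called $\BB_{\dR}^\nabla$ and $\BB_{\dR}$ in~\cite{Ze}.
\item For $n\in\NN^m$, put $|n|=\sum n_i$ and $z^{[n]}=\prod z_i^{n_i}/n_i!$.
\item A \emph{principal unit} of a Banach algebra is an element $u$ with $\|u-1\|<1$.
\end{itemize}

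%++++++++++++++++++++++++++++++++

\section{The Kummer tower and continuous cochains}

\subsection{Standard rings}\label{standard}

Let $k_0$ be a perfect field of characteristic $p$, let $K_0=W(k_0)[1/p]$, and let $K$ be a finite totally ramified extension of $K_0$. Let $R_0$ be a ring of one of the following two types:

(a) a Cohen ring of a field $k$ with $\bigcap_nk^{p^n}=k_0$, together with lifts $X_1,\dots,X_m$ of a $p$-basis of $k$;

(b) the $p$-adic completion of an \'etale $W(k_0)[X_1^{\pm1},\dots,X_m^{\pm1}]$-algebra, such that $k=R_0/p$ is geometrically integral over $k_0$.
\vs

\noindent{\bf Definition.} Put $L_0=R_0[1/p]$ and $L=L_0\otimes_{K_0}K$. A ring $L$ of this form is called \emph{standard}.
\vs

Let $\phi$ be the lift of Frobenius to $R_0$ with $\phi(X_i)=X_i^p$, and let $\vartheta_i$ be the derivation $X_i\,d/dX_i$. Let $\Omega^1$ be the free $L_0$-module on the $d\log X_i$, and let $\Omega^j=\bigwedge^j\Omega^1$. We have $\phi(d\log X_i)=p\,d\log X_i$.

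Let $\bar L$ be the union of the finite \'etale $L$-algebras in an algebraic closure of $\Frac L$, and let $\calG_L=\Gal(\bar L/L)$. Denote by $\CC$ and $\CC_K$ the completions of $\bar L$ and $\bar K$. The map $\calG_L\to\calG_K$ is surjective, and we write $\calG_L^{\mathrm{geo}}$ for its kernel. Let $L_\infty$ be generated by $L\bar K$ and compatible systems of $p$-power roots of the $X_i$. Put $\calH_L=\Gal(\bar L/L_\infty)$ and $\Delta=\calG_L^{\mathrm{geo}}/\calH_L\cong\ZZ_p^m$.

The $p$-adic completion of $R_0[X_1^{1/p^\infty},\dots,X_m^{1/p^\infty}]$ is $W(k^{\pf})$, where $k^{\pf}$ is the perfection of $k$. This gives a $\phi$-equivariant map $\iota:R_0\to W(k^{\pf})$. The ring $\widehat{L}_\infty=\CC_K\hot_{W(k_0)}W(k^{\pf})$ is perfectoid, with tilt $\CC_K^\flat\hot_{k_0}k^{\pf}$. The class of $X_i$ in $k^{\pf}$ corresponds to $X_i^\flat=(X_i,X_i^{1/p},\dots)$, and $\iota(X_i)=[X_i^\flat]$. Since the $X_i$ form a $p$-basis of $k$, we have
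\begin{equation}\label{monomials}
W(k^{\pf})=\widehat{\bigoplus_{a}}\ \iota(R_0)\,[X^\flat]^a,\qquad a\in\big(\ZZ[1/p]\cap[0,1)\big)^m.
\end{equation}

\subsection{Continuous cochains}

Our rings of periods are unions of Banach spaces. By an \emph{LB-complex} we mean a direct system $A_1\to A_2\to\cdots$ of complexes of Banach spaces. Its cohomology is that of $A=\varinjlim A_n$. The functors $\calC^\bullet(G,-)$, $E\hot-$ and $\Hom(E,-)$, for a Banach space $E$, are applied to each $A_n$ before passing to the limit. Here $\Hom$ denotes continuous linear maps.

\begin{lem}\label{LB}
Let $A$ be an exact LB-complex and $E$ a Banach space, both over $\QQ_p$ or both over $K_0$. Then $E\hot A$ and $\Hom(E,A)$ are exact. An exact complex of Banach spaces has a continuous contracting homotopy.
\end{lem}
\begin{proof}
The base field is discretely valued, so every Banach space is isomorphic to some $c_0(S)$. Hence every continuous surjection of Banach spaces splits, which gives the last statement.

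Let $Z$ be the space of $i$-cocycles of $A_n$. For $n'\geq n$, let $Y_{n'}$ be the Banach space of pairs $(x,y)\in Z\times A_{n'}^{i-1}$ such that $dy$ is the image of $x$. The images of the $Y_{n'}$ cover $Z$. By Baire's theorem and the open mapping theorem, $Y_{n'}\to Z$ is surjective for some $n'$. Therefore $Z\to A^i_{n'}$ factors continuously through $d:A^{i-1}_{n'}\to A^i_{n'}$. Both $E\hot-$ and $\Hom(E,-)$ commute with kernels, so the first statement follows.
\end{proof}

\noindent{\bf Note.} We have $\calC^i(G,A)=\calC^i(G,\QQ_p)\hot A$. Hence $\calC^\bullet(G,-)$ preserves quasi-isomorphisms of bounded LB-complexes of $G$-modules.

\begin{lem}\label{HS}
Let $H$ be a closed normal subgroup of a profinite group $G$. Let $A_0\to A$ be a map of LB-spaces with $G$-action, such that $H$ acts trivially on $A_0$ and $A_0\to\calC^\bullet(H,A)$ is a quasi-isomorphism. Then $\calC^\bullet(G/H,A_0)\to\calC^\bullet(G,A)$ is a quasi-isomorphism.
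\end{lem}
\begin{proof}
Let $Q^j$ be the space of continuous $H$-equivariant maps $G^{j+1}\to A$. The Hochschild-Serre double complex $\calC^i(G/H,Q^j)$ computes $H^\bullet(G,A)$. Since $G\to G/H$ has a continuous section, $Q^\bullet$ computes $H^\bullet(H,A)$, so it is a resolution of $A_0$. By Lemma~\ref{LB}, $\calC^i(G/H,Q^\bullet)$ is then a resolution of $\calC^i(G/H,A_0)$ for each $i$.
\end{proof}

%++++++++++++++++++++++++++++++++

\section{Rings of periods}

\subsection{The rings $\BB_U$}

Fix $\varepsilon=(1,\zeta_p,\dots)$ and $p^\flat=(p,p^{1/p},\dots)$ in $\CC_K^\flat$. Put $\mu=[\varepsilon]-1$, $\xi=\mu/\phi^{-1}(\mu)$ and $t=\log[\varepsilon]$. Recall that $\xi$ is a unit multiple of $p-[p^\flat]$. For $g\in\calG_L$, define $c_0(g),\dots,c_m(g)\in\ZZ_p$ by
\[
g(p^\flat)=\varepsilon^{c_0(g)}p^\flat,\qquad g(X_i^\flat)=\varepsilon^{c_i(g)}X_i^\flat.
\]

Let $S$ be one of the perfectoid rings $\widehat{K(\mu_{p^\infty})}$, $\CC_K$, $\widehat L_\infty$, $\CC$. Let $v$ be the spectral valuation of $S^\flat$, normalised by $v(\varepsilon-1)=p/(p-1)$, so that $v(p^\flat)=1$. For $\rho>0$, define $w_\rho$ on $\Ainf(S)\big[1/p,1/[\varepsilon-1]\big]$ by
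\[
w_\rho\Big(\sum p^n[x_n]\Big)=\inf_n\big(n+\rho\,v(x_n)\big).
\]
For a compact interval $Z\subset(0,\infty)$ with rational endpoints, let $\BB^Z(S)$ be the completion of this ring for $w_Z=\min_{\rho\in Z}w_\rho$. Frobenius induces an isomorphism $\phi:\BB^{pZ}(S)\to\BB^Z(S)$. We omit $S$ from the notation when $S=\CC$.

\begin{prop}\label{facts}
(i) For $Z'\subset Z$, the map $\BB^Z(S)\to\BB^{Z'}(S)$ is injective. If $1\in Z$, then $\xi$ is a non-zero-divisor and $\BB^Z(S)/\xi^n=\BB_{\dR}^+(S)/\xi^n$ for all $n$.

(ii) Let $S\subset S'$ be $\widehat L_\infty\subset\CC$ or $\widehat{K(\mu_{p^\infty})}\subset\CC_K$, with Galois group $H$. Then $\BB^Z(S)\to\calC^\bullet(H,\BB^Z(S'))$ is a quasi-isomorphism.

(iii) For $b\geq pa$, the sequence $0\to\QQ_p\to\BB^{[a,b]}\xrightarrow{1-\phi}\BB^{[a,b/p]}\to0$ is exact.
\end{prop}
\begin{proof}
For (i), see~\cite[\S5]{KL} and~\cite[\S II.1]{FS}. Part (ii) is pro-\'etale descent~\cite[Proposition II.2.1]{FS}. The two-term complex in (iii) computes the cohomology of the structure sheaf of the Fargues-Fontaine curve of $\CC$. By~\cite[Proposition II.2.5]{FS} this is the pro-\'etale cohomology of $\QQ_p$ over $\CC$, and $\CC$ is connected and has no non-trivial finite \'etale covers.
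\end{proof}

\begin{lem}\label{sizeoft}
Let $Z\subset(1/p,p)$. Then $w_Z(\mu)>1/(p-1)$, the element $t/\mu$ is a principal unit of $\BB^Z(S)$, and $\phi^{-1}(\mu)$ is a unit. If $Z\subset(0,1)$, then $\mu/[\varepsilon-1]$ is a principal unit.
\end{lem}
\begin{proof}
The element $\mu$ is divisible in $\Ainf$ by $\prod_{j=0}^n\phi^{-j}(\xi)$ for every $n$, and $w_1(\phi^{-j}(\xi))=p^{-j}$. Hence $w_\rho(\mu)\geq w_1(\mu)\geq p/(p-1)$ for $\rho\geq1$. Write $\mu=\sum p^n[x_n]$, so that $x_0=\varepsilon-1$. For $\rho<1$ and $n\geq1$ we obtain
\[
n+\rho\,v(x_n)\geq(1-\rho)+\frac{\rho p}{p-1}=(1-\rho)+w_\rho([x_0]).
\]
This proves the last statement, and shows that $w_\rho(\mu)=\rho p/(p-1)$ for $\rho<1$. The bound on $w_Z(\mu)$ follows, and with it the statement about $t=\log(1+\mu)$. Finally, $\mu$ is a unit of $\BB^{Z/p}(S)$, so $\phi^{-1}(\mu)$ is a unit of $\BB^Z(S)$.
\end{proof}

Fix a rational number $\rho_0\in(1/p,1)$, and put
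\[
I=[\rho_0,p\rho_0],\qquad J=\{\rho_0\},\qquad J'=\{p\rho_0\}.
\]
Fix also an interval $Z_0\subset(1/p,p)$ which contains $I$ in its interior.
\vs

\noindent{\bf Definition.} For $U\in\{I,J,J'\}$, let $\BB_U(S)=\varinjlim\BB^Z(S)$, where $Z\subset Z_0$ runs over the intervals containing $U$ in their interior.
\vs

There are restriction maps from $\BB_I$ to $\BB_J$ and to $\BB_{J'}$, and an isomorphism $\phi:\BB_{J'}\to\BB_J$. We also write $\phi$ for the composite $\BB_I\to\BB_{J'}\to\BB_J$. By Lemma~\ref{sizeoft}, $t$ is a unit multiple of $\xi$, so it is invertible in $\BB_J$ and $\BB_{J'}$. Proposition~\ref{facts} therefore gives an exact sequence
\begin{equation}\label{fundamental}
0\to\QQ_p\to\BB_I[1/t]\xrightarrow{\ (1-\phi,\ \mathrm{can})\ }\BB_J\oplus\BB_{\dR}/\BB_{\dR}^+\to0.
\end{equation}
The usual fundamental exact sequence maps to~\eqref{fundamental}, through the second summand on the right.

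Let $\ell$ be a variable, to be thought of as $\log[p^\flat]$. Put
\[
\kappa(g)=c_0(g)t,\qquad g(\ell)=\ell+\kappa(g),\qquad\phi(\ell)=p\ell,\qquad N=-d/d\ell.
\]
Maps to $\BB_{\dR}$ are always extended by $\ell\mapsto\log([p^\flat]/p)$.

\begin{lem}\label{logchi}
The cocycle $\log\chi$ of $\calG_K$ is cohomologous to $\frac{p}{p-1}\kappa$ in $\BB_J(\CC_K)$, and to $\frac1{p-1}\kappa$ in $\BB_{J'}(\CC_K)$.
\end{lem}
\begin{proof}
The element $(\varepsilon-1)^{p-1}/(p^\flat)^p$ has valuation $0$. By Lemma~\ref{sizeoft}, we can thus write $t^{p-1}=[p^\flat]^p[a]u$ near $J$, with $a\in\bar k_0^\times$ and $u$ a principal unit. Applying $g$ gives
\[
\chi(g)^{p-1}=[\varepsilon]^{pc_0(g)}\,[g(a)/a]\,g(u)/u.
\]
So $[g(a)/a]$ is a principal unit, and hence equal to $1$. Taking logarithms, we find $(p-1)\log\chi=p\kappa+\partial(\log u)$. The second statement follows on applying $\phi^{-1}$.
\end{proof}

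\subsection{The rings $\OB_U$}

By Lemma~\ref{sizeoft} we can fix a rational number $\delta$ with
\begin{equation}\label{delta}
0<\delta<\min\Big(w_{Z_0}(t)-\frac1{p-1},\ w_{Z_0}(\xi)\Big).
\end{equation}

\noindent{\bf Definition.} For a Banach algebra $B$ with valuation $w$, let $B\{z\}$ be the Banach algebra of series $\sum_{n\in\NN^m}a_nz^{[n]}$ with $w(a_n)+\delta|n|\to\infty$. Its valuation is $\inf_n(w(a_n)+\delta|n|)$. For $Z\subset Z_0$ put $\OB^Z=\BB^Z\{z\}$, and let $\OB_U=\varinjlim\OB^Z$ as before.
\vs

One should think of $z_i$ as $\log(X_i/[X_i^\flat])$. Accordingly we put
\[
g(z_i)=z_i-c_i(g)t,\qquad\phi(z_i)=pz_i,\qquad\nabla=\sum_iD_i\otimes d\log X_i,\quad\text{where }D_i=d/dz_i.
\]
The action of $\calG_L$ is well defined by~\eqref{delta}. Integration in $z_i$ is a bounded operator, so $\OB_U\otimes\Omega^\bullet$ is a resolution of $\BB_U$.

In the same coordinates, the usual rings of periods are as follows (see~\cite{Br06,Br08,Oh}). We have $\OB_{\dR}^+=\BB_{\dR}^+[[z_1,\dots,z_m]]$ and $\OB_{\dR}=\OB_{\dR}^+[1/t]$, with $\Fil^j\OB_{\dR}=\sum_nt^{-n}(t,z_1,\dots,z_m)^{n+j}$. The ring $\OA$ is the $p$-adic completion of the divided power polynomial ring over $\Acris$ in the variables $u_i=X_i/[X_i^\flat]-1$, and $\OB_{\st}=\OA[1/p,1/t,\ell]$. If $1\in Z$, there is an evident map $\OB^Z\to\OB^+_{\dR}$.

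\begin{lem}\label{cris}
Let $\mathcal A\subset\OA$ be the subring generated by $R_0$ and $\phi(\OA)$. Expansion in $z$ defines a $\calG_L$-equivariant homomorphism $\mathcal A\to\OB^{Z_0}$. It is compatible with $\nabla$, with $\phi:\OB_I\to\OB_J$, and with the maps to $\OB_{\dR}^+$. It sends $f\in R_0$ to $\sum_n\iota(\vartheta^nf)z^{[n]}$.
\end{lem}
\begin{proof}
For $\rho\geq1$ we have $w_\rho(\xi^n/n!)\geq0$. So $\Acris$ maps to the unit ball of $\BB^Z$ whenever $Z\subset[1,\infty)$. The divided powers of $u_i=e^{z_i}-1$ are series in the $z^{[n]}$ with integer coefficients. Every $x\in\OA$ therefore has an expansion $\sum a_nz^{[n]}$ with $a_n\in\Acris$, and we obtain a continuous map $\OA\to\OB^{Z_1}$, where $Z_1=Z_0\cap[1,\infty)$. On $\Ainf[u_1,\dots,u_m]$ this map is compatible with $\calG_L$, with $\nabla$ and with the maps to $\OB^+_{\dR}$. By continuity the same holds on $\OA$. The expansion of $f\in R_0$ is given by Taylor's formula, and it lies in the subring $\OB^{Z_0}$ of $\OB^{Z_1}$.

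The expansion of $\phi(x)$ is $\sum p^{|n|}\phi(a_n)z^{[n]}$. As $pZ_0\subset(1,\infty)$, each $\phi(a_n)$ lies in the unit ball of $\BB^{Z_0}$. So the image of $\mathcal A$ lies in $\OB^{Z_0}$. The same formula gives the compatibility with $\phi$.
\end{proof}

We use this map to regard $\OB^Z$ and $\OB_U$ as $L_0$-algebras. Note that $\calG_L$ acts $L_0$-linearly on them.

\subsection{Semistable representations}

\noindent{\bf Definition.} A $p$-adic representation $V$ of $\calG_L$ is \emph{semistable} if $D=\DD_{\st}(V)=(V\otimes\OB_{\st})^{\calG_L}$ is a finite projective $L_0$-module and $D\otimes_{L_0}\OB_{\st}\to V\otimes\OB_{\st}$ is an isomorphism.
\vs

In case (a) this is the usual notion. In case (b) it includes all crystalline representations. The module $D$ carries an integrable connection, a horizontal nilpotent operator $N$, and a horizontal Frobenius with $N\phi=p\phi N$ whose linearisation is bijective. Moreover, $V$ is de Rham, and $\DD_{\dR}(V)=D\otimes_{K_0}K$.

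\begin{prop}\label{comparison}
If $V$ is semistable, there are isomorphisms
\[
D\otimes_{L_0}\OB_U[1/t,\ell]\cong V\otimes\OB_U[1/t,\ell]
\]
compatible with $\calG_L$, $\nabla$, $N$, $\phi$, the restriction maps and, for $U=I$, the de Rham comparison isomorphism.
\end{prop}
\begin{proof}
Put $\mathcal A'=\mathcal A[1/p,1/t,\ell]\subset\OB_{\st}$. Since $\phi(D)$ generates $D$ over $L_0$, we have $D\subset V\otimes\mathcal A'$. Since $V\subset D\otimes\OB_{\st}$ is fixed by $\phi$, we also have $V\subset D\otimes\mathcal A'$. Hence $D\otimes\mathcal A'=V\otimes\mathcal A'$, and we extend scalars using Lemma~\ref{cris}.
\end{proof}

\begin{prop}\label{monodromy}
Let $L$ be a complete discrete valuation field of mixed characteristic whose residue field has a finite $p$-basis, and let $V$ be a de Rham representation of $\calG_L$. Then there is a finite Galois extension $L'/L$ which is standard and over which $V$ is semistable.
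\end{prop}
\begin{proof}
By~\cite{Mo} or~\cite[Main Theorem]{Oh}, $V$ is semistable over some finite extension $L_1$, with respect to some Cohen subring $R_1$. By Epp's theorem~\cite{Ep}, the compositum of the Galois closure of $L_1/L$ with any sufficiently large finite extension of $W(\bigcap_nk^{p^n})[1/p]$ is standard (see Remark 1.4 and the proof of Theorem 1.6 in~\cite{Oh}). This gives a standard Galois extension $L'\supset L_1$, with Cohen subring $R_0$ say.

For $n\gg0$, the $p^n$th power map of $O_{L'}/p$ has values in $R_0/p$. Its restriction to $R_1/p$ lifts to a map $j:R_1\to R_0$. Then $j\otimes\phi^n$ extends to a $\calG_{L'}$-equivariant map from the ring $\OB_{\st}$ formed with $R_1$ to the one formed with $R_0$. So $V$ has an invariant basis over the latter ring as well.
\end{proof}

\subsection{The exponential maps and their duals}\label{expdef}

In this section $L$ is either standard or a field as in Proposition~\ref{monodromy}, and $V$ is de Rham.

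\begin{prop}\label{kato}
For $-\infty\leq a<b<\infty$, the group $H^i(\calG_L,V\otimes\Fil^a\OB_{\dR}/\Fil^b)$ vanishes for $i\geq2$. For $i=0$ it equals $\Fil^a\DD_{\dR}(V)/\Fil^b$, and multiplication by $\log\chi$ is an isomorphism from $H^0$ to $H^1$.
\end{prop}
\begin{proof}
For fields, this is~\cite[(2.3.3)]{Ka99}; see also~\cite[\S5.1]{Ze}. In case (b), the de Rham comparison isomorphism is filtered and the graded pieces of $\DD_{\dR}(V)$ are projective~\cite[Chapter 8]{Br08}. This reduces us to the graded pieces of $\OB_{\dR}$, for which see~\cite[Proposition 6.16]{Sc}.
\end{proof}

Put $\calM_{\dR}=V\otimes\OB_{\dR}\otimes\Omega^\bullet$ and $F^a\calM_{\dR}=V\otimes\Fil^{a-\bullet}\OB_{\dR}\otimes\Omega^\bullet$. By the filtered Poincar\'e lemma, $F^a\calM_{\dR}$ is a resolution of $V\otimes t^a\BB_{\dR}^+$. Define $F^aM_L$ in the same way, and fix $b_0>0$ with $F^{b_0}M_L=0$.
\vs

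\noindent{\bf Definition.} The map $\exp$ is the composite
\[
H^{i-1}(M_L/F^0)\to H^{i-1}(\calG_L,\calM_{\dR}/F^0)=H^{i-1}(\calG_L,V\otimes\BB_{\dR}/\BB_{\dR}^+)\to H^i(L,V),
\]
where the last arrow comes from~\eqref{fundamental}. By Proposition~\ref{kato}, the map $(x,y)\mapsto x+y\log\chi$ is a quasi-isomorphism
\[
F^0M_L\oplus F^0M_L[-1]\to\calC^\bullet(\calG_L,F^0\calM_{\dR}/F^{b_0}).
\]
So $V\to F^0\calM_{\dR}/F^{b_0}$ induces a map $H^i(L,V)\to H^i(F^0M_L)\oplus H^{i-1}(F^0M_L)$. Its second component is $\exp^*$.

%++++++++++++++++++++++++++++++++

\section{Galois cohomology of the rings of periods}\label{cohomology}

Throughout this section and the next, $L$ is standard.

\subsection{Galois cohomology of $\OB_U$}

\begin{prop}\label{geometric}
Multiplication induces a quasi-isomorphism
\[
L_0\hot_{K_0}\BB_U(\CC_K)[1/t]\to\calC^\bullet\big(\calG_L^{\mathrm{geo}},\OB_U[1/t]\big).
\]
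\end{prop}
\begin{proof}
It is enough to treat each $Z\subset Z_0$. The group $\calH_L$ fixes the $z_i$. By Proposition~\ref{facts}(ii) and Lemmas~\ref{LB} and~\ref{HS}, we may therefore replace the target by the cohomology of $\Delta$ acting on $\BB^Z(\widehat L_\infty)\{z\}[1/t]$. This is computed by the Koszul complex of $\gamma_1-1,\dots,\gamma_m-1$, where the $\gamma_i$ form the basis of $\Delta$ dual to $c_1,\dots,c_m$.

A $k_0$-basis of $k^{\pf}$ is an orthonormal basis of $\widehat L_\infty^\flat$ over $\CC_K^\flat$, so $\BB^Z(\widehat L_\infty)=W(k^{\pf})\hot_{W(k_0)}\BB^Z(\CC_K)$. Put $P=\big(L_0\hot_{K_0}\BB^Z(\CC_K)\big)\{z\}$. Then~\eqref{monomials} gives an orthogonal decomposition
\[
\BB^Z(\widehat L_\infty)\{z\}=\widehat{\bigoplus_a}\ P\cdot[X^\flat]^a,
\]
in which $L_0$ is embedded by $\iota$. The operator $\sum_nz^{[n]}\vartheta^n$ is an isometric automorphism of $P$. So the decomposition also holds when $L_0$ is embedded as in Lemma~\ref{cris}, and we use this embedding from now on. Then $\gamma_i$ acts on the $a$th summand as the operator $[\varepsilon^{a_i}]\exp(-tD_i)$ on $P$.

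The operator $D_i$ lowers valuations by at most $\delta$, so $tD_i$ has valuation $>1/(p-1)$ by~\eqref{delta}. Hence $\exp(-tD_i)-1=-tD_iU_i$, where the $U_i$ are isometric automorphisms of $P$ which commute with each other and with all $D_j$.

Suppose that $a_i\neq0$. Then $[\varepsilon^{a_i}]-1$ divides $\phi^{-1}(\mu)$ in $\Ainf$. By Lemma~\ref{sizeoft}, it is a unit whose inverse is bounded independently of $a$, and
\[
w_Z\big(t/([\varepsilon^{a_i}]-1)\big)\geq w_Z(\xi)>\delta.
\]
It follows that
\[
\gamma_i-1=([\varepsilon^{a_i}]-1)\Big(1-\frac{[\varepsilon^{a_i}]\,t}{[\varepsilon^{a_i}]-1}D_iU_i\Big)
\]
is invertible on the $a$th summand, with inverse bounded independently of $a$. Group the indices $a\neq0$ according to the least $i$ with $a_i\neq0$. Each of the $m$ resulting completed sums has an exact Koszul complex, and this remains so after inverting $t$.

For $a=0$, we obtain the Koszul complex of the operators $-tD_iU_i$ on $P[1/t]$. It is isomorphic to the Koszul complex of the $D_i$, which is a resolution of $L_0\hot_{K_0}\BB^Z(\CC_K)[1/t]$.
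\end{proof}

\subsection{Galois cohomology of $\BB_U(\CC_K)$}

For the rest of Section~\ref{cohomology}, we write $B_U$ for $\BB_U(\CC_K)$ and $B_{\dR}^+$ for $\BB_{\dR}^+(\CC_K)$, and cohomology is that of $\calG_K$. Recall from~\cite{Ta} that $\CC_K(j)$ is acyclic for $j\neq0$, and that the cohomology of $\CC_K$ is $K$ in degree $0$, $K\log\chi$ in degree $1$, and zero otherwise.

\begin{prop}\label{arithmetic}
We have $H^0(B_U)=K_0$, and $H^i(B_U)=0$ for $i\geq2$. For $U=J,J'$, the class of $\kappa$ is a $K_0$-basis of $H^1(B_U)$. For $U=I$, there is an exact sequence
\[
0\to K_0\xrightarrow{\ \kappa\ }H^1(B_I)\xrightarrow{\ \theta\ }H^1(\CC_K)\to0.
\]
\end{prop}
\begin{proof}
Let $\Gamma=\Gal(K(\mu_{p^\infty})/K)$, and let $K_0'$ be the maximal unramified extension of $K_0$ in $K(\mu_{p^\infty})$. We use the following facts from~\cite[\S1.1 and \S1.2]{Be08}, in particular Proposition 1.1.12 there, and from~\cite[\S4]{Be02}. For $n\gg0$ and all $Z\subset Z_0$, the ring $\BB^Z(\widehat{K(\mu_{p^\infty})})$ contains a $\Gamma$-stable subring $\Lambda_n^Z$, increasing with $n$, with these properties.

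(1) It is the ring of functions on a closed annulus over $K_0'$, with a coordinate $x_n$ that does not depend on $Z$. The $w_\rho$ are the Gauss valuations of this annulus, and $[\varepsilon^{1/p^n}]$ is an \'etale coordinate on it.

(2) If $1\in Z$, then $\theta$ identifies $\Lambda^Z_n/t$ with $K(\mu_{p^n})$.

(3) For $n$ large in terms of $Z$, it has a closed $\Gamma$-stable complement on which $\gamma-1$ is invertible for some $\gamma\in\Gamma$.

Let $\Lambda_n=\varinjlim\Lambda_n^Z$, where $Z$ shrinks to $U$. This is the ring of overconvergent functions on an annulus or a circle. By (3) and Proposition~\ref{facts}(ii), and after interchanging the limits over $n$ and $Z$, we have $H^i(B_U)=\varinjlim_nH^i(\Gamma,\Lambda_n)$.

As $\gamma\to1$ we have $\gamma(x_n)/x_n\to1$, so the operator norm of $\gamma-1$ on $\Lambda_n^Z$ tends to $0$. For $\gamma$ close to $1$, the derivation $\nabla_\Gamma=\log\gamma/\log\chi(\gamma)$ is therefore defined, and it differs from $\gamma-1$ by an automorphism. Hence $H^i(\Gamma,\Lambda_n)$ is the space of $\Gamma$-invariants in the cohomology of $\nabla_\Gamma:\Lambda_n\to\Lambda_n$. Evaluating on $[\varepsilon^{1/p^n}]$, we see that $dt$ generates $\Omega^1_{\Lambda_n}$ and that $df=\nabla_\Gamma(f)\,dt/t$. So this complex is
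\[
\Lambda_n\xrightarrow{\ d\ }t^{-1}\Omega^1_{\Lambda_n},
\]
and the class of $\log\chi$ corresponds to $dt/t$.

By overconvergence, the de Rham cohomology of $\Lambda_n$ is $K_0'$ in degree $0$ and $K_0'\,d\log x_n$ in degree $1$. This gives the statements on $H^0$ and on $H^i$ for $i\geq2$.

Suppose that $U=J$. Then $t$ is a unit, and $w_\rho(t)=\rho p/(p-1)$ is not constant in $\rho$. So the residue of the invariant form $dt/t$ is a non-zero integer. Hence $\log\chi$ is a $K_0$-basis of $H^1(\Gamma,\Lambda_n)$ for all $n\gg0$, and thus of $H^1(B_J)$. By Lemma~\ref{logchi}, so is $\kappa$. The case $U=J'$ follows by applying $\phi^{-1}$.

Suppose that $U=I$. By (2), reduction modulo $t$ gives an exact sequence
\[
0\to K_0'\,d\log x_n\to t^{-1}\Omega^1_{\Lambda_n}/d\Lambda_n\to K(\mu_{p^n})\to0,
\]
on which $\Gamma$ acts through a finite quotient. Taking invariants, we find that $\theta$ is surjective on $H^1$, and that restriction maps its kernel isomorphically onto $H^1(B_J)$. This kernel contains $\kappa$, so $\kappa$ is a basis of it.
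\end{proof}

\noindent{\bf Note.} The de Rham cohomology of a closed annulus has infinite dimension. This is the reason for working with $\BB_U$ rather than $\BB^Z$.

\subsection{The trace}

By Proposition~\ref{arithmetic}, for each $e\in K$ there is a unique class $\eta_e\in H^1(B_I)$ with $\theta(\eta_e)=e\log\chi$ whose restriction to $J'$ is zero.

\begin{lem}\label{trace}
The restriction of $\eta_e$ to $J$ is $\tau(e)\kappa$, where $\tau=[K:K_0]^{-1}\Tr_{K/K_0}$.
\end{lem}
\begin{proof}
Write the restriction as $\tau_K(e)\kappa$. This defines a $K_0$-linear map $\tau_K:K\to K_0$. By Lemma~\ref{logchi} we have $\eta_1=\log\chi-\frac1{p-1}\kappa$, and so $\tau_K(1)=\frac p{p-1}-\frac1{p-1}=1$.

Let $K'\supset K$ be a finite Galois extension of $K_0$. The same construction gives a map $\tau_{K'}$ from $K'$ to its maximal absolutely unramified subfield. Restriction to $\calG_{K'}$ shows that $\tau_{K'}$ extends $\tau_K$. The group $\Gal(K'/K_0)$ acts on $H^1(\calG_{K'},B_U)$ and fixes $\kappa$ and $\log\chi$, so it commutes with $\tau_{K'}$. For $e\in K$ we conclude that
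\[
\Tr_{K'/K_0}(e)=\tau_{K'}\big(\Tr_{K'/K_0}(e)\big)=\sum_{g\in\Gal(K'/K_0)}g\big(\tau_K(e)\big)=[K':K_0]\,\tau_K(e).\qedhere
\]
\end{proof}

We need this result at the level of cochains, and in the presence of monodromy. Fix integers $r,b\geq1$. Let $E$ be a $K_0$-Banach space with a continuous operator $N$ such that $N^r=0$, and put $E_K=E\otimes_{K_0}K$. Let $N$ act on $E\hot_{K_0}B_U[\ell]$ by $N\otimes1+1\otimes N$. This operator is surjective, and its kernel is
\[
W_U(E)=\exp(\ell\,N\otimes1)\big(E\hot_{K_0}B_U\big).
\]
The functor $W_U$ is exact, and $\calC^\bullet(\calG_K,W_U(E))$ is a quasi-isomorphic subcomplex of
\[
\calN_U(E)=\calC^\bullet\Big(\calG_K,\ E\hot B_U[\ell]\xrightarrow{\ N\ }E\hot B_U[\ell]\Big).
\]
The complex $[E\xrightarrow{N}E]$ is also a subcomplex of $\calN_U(E)$.

\begin{prop}\label{universal}
There are continuous $K_0$-linear maps, functorial in $E$,
\[
\eta:E_K\to\calC^1(\calG_K,W_I(E)),\qquad h:E_K\to E\hot B_J[\ell],\qquad h':E_K\to W_{J'}(E),
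\]
such that $\eta$ takes values in cocycles and the following hold.

(i) The image of $\eta(y)$ in $\calC^1(\calG_K,E\hot B_{\dR}^+/t^b)$ is $y\log\chi$.

(ii) We have $\eta(y)|_{J'}=\partial h'(y)$, $\eta(y)|_J=\partial h(y)$ and $Nh(y)=-\tau(y)$.

(iii) The inclusion $[E\xrightarrow{N}E]\to\calN_J(E)$ is a quasi-isomorphism. So is the map $[E\xrightarrow{N}E]\oplus E_K[-1]\to\calN_I(E)$ given by the inclusion and $\eta$.
\end{prop}
\begin{proof}
We begin with the first statement of (iii). Write elements of degree $1$ in $\calN_U(E)$ as pairs consisting of a $1$-cochain and an element of $E\hot B_U[\ell]$, so that the coboundary of $x$ is $(\partial x,Nx)$. For $E=K_0$, the coboundary of $\ell$ is $(\kappa,-1)$, and the statement is Proposition~\ref{arithmetic}. Lemma~\ref{LB} extends it to all $E$ with $N=0$. The general case follows by filtering $E$ by the closed subspaces $\ker N^j$.

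Next, let $E_0=K_0[N]/(N^r)$. We claim that
\[
H^1(W_I(E_0))\to H^1(W_{J'}(E_0))\oplus H^1(E_0\otimes B_{\dR}^+/t^b)
\]
is surjective. With $K_0$ in place of $E_0$, this follows from Proposition~\ref{arithmetic}, because $H^1(B_{\dR}^+/t^b)=H^1(\CC_K)$. The same proposition shows that $H^2(W_I(-))$ vanishes on modules of finite length. The claim follows by induction on the length.

Let $e$ run over a $K_0$-basis of $K$. Choose a cocycle $\tilde\eta_e$ with values in $W_I(E_0)$ whose class maps to $(0,(1\otimes e)\log\chi)$. The map $W_I(E_0)\to E_0\otimes B_{\dR}^+/t^b$ is surjective. After changing $\tilde\eta_e$ by a coboundary, we may thus assume that its image is equal to $(1\otimes e)\log\chi$ as a cocycle. Choose $h'_e\in W_{J'}(E_0)$ with $\tilde\eta_e|_{J'}=\partial h'_e$.

By the first paragraph, $H^1(\calN_J(E_0))=E_0/NE_0$. Hence there are $a_e\in K_0\subset E_0$ and $h_e\in E_0\otimes B_J[\ell]$ with
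\[
\tilde\eta_e|_J=\partial h_e,\qquad Nh_e=-a_e.
\]
Under $E_0\to E_0/NE_0=K_0$, the cocycle $\tilde\eta_e$ maps to a representative of $\eta_e$, and $h_e$ maps into $a_e\ell+B_J$. So $\eta_e|_J=a_e\kappa$, and Lemma~\ref{trace} gives $a_e=\tau(e)$.

For general $E$, an element $x\in E$ defines an $N$-equivariant map $E_0\to E$ with $1\mapsto x$. Define $\eta(x\otimes e)$, $h(x\otimes e)$ and $h'(x\otimes e)$ to be the images of $\tilde\eta_e$, $h_e$ and $h'_e$. These maps are continuous and functorial, and they satisfy (i) and (ii). The second statement of (iii) holds for $E=K_0$ by Proposition~\ref{arithmetic}. It extends to all $E$ in the same way as the first.
\end{proof}

%++++++++++++++++++++++++++++++++

\section{The complex $\calT(V)$}

\subsection{Proof of Theorem~\ref{main}}

Let $V$ be semistable, and put
\[
\calM_U=V\otimes\OB_U[1/t,\ell]\otimes\Omega^\bullet=M\otimes_{L_0}\OB_U[1/t,\ell],
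\]
using Proposition~\ref{comparison}. Let $\calK$ be the double complex of $\calG_L$-modules
\[
\calM_I\xrightarrow{\ d_0\ }\calM_I\oplus\calM_J\oplus(\calM_{\dR}/F^0)\xrightarrow{\ d_1\ }\calM_J,
\]
with columns numbered $0,1,2$, where $d_0(x)=(Nx,(1-\phi)x,x)$ and $d_1(a,b,c)=(1-p\phi)a-Nb$. On column $q$ of $\calC^\bullet(\calG_L,\calK)$ we use the differential $\mathbf d=d+(-1)^q\partial$. It commutes with $\nabla$, and the total complex is formed from $\mathbf d$ and $\nabla$.

\begin{lem}\label{resolution}
The map $\calC^\bullet(\calG_L,V)\to\calC^\bullet(\calG_L,\calK)$ is a quasi-isomorphism.
\end{lem}
\begin{proof}
By the Poincar\'e lemma and the surjectivity of $d/d\ell$, the total complex of $\calK$ is quasi-isomorphic to $V\otimes\big[\BB_I[1/t]\to\BB_J\oplus\BB_{\dR}/\BB_{\dR}^+\big]$. This is a resolution of $V$ by~\eqref{fundamental}. Now apply Lemma~\ref{LB}.
\end{proof}

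Multiplication gives maps $M^j\hot_{K_0}\BB_U(\CC_K)[\ell]\to\calM_U^j$ which commute with $\calG_L$, $\nabla$, $N$ and $\phi$.

\begin{lem}\label{reduction}
For each $j$, inflation gives a quasi-isomorphism $\calN_U(M^j)\to\calC^\bullet\big(\calG_L,\calM^j_U\xrightarrow{N}\calM^j_U\big)$.
\end{lem}
\begin{proof}
The $L_0$-module $M^j$ is finite projective, and $\calG_L^{\mathrm{geo}}$ fixes $M^j$ and $\ell$. By Proposition~\ref{geometric} and Lemma~\ref{HS}, the $\calG_L$-cohomology of $\calM_U^j$ is therefore the $\calG_K$-cohomology of $M^j\hot\BB_U(\CC_K)[1/t,\ell]$. It remains to see that inverting $t$ has no effect. This is clear for $U=J,J'$. For $U=I$, the quotient is a union of successive extensions of modules $M^j\hot\CC_K(-n)$ with $n\geq1$. These are acyclic by Tate's theorem and Lemma~\ref{LB}.
\end{proof}

Choose $r$ such that $N^r=0$ on $M$, and choose $b$ such that $M\otimes t^b\OB_{\dR}^+\subset F^{b_0}\calM_{\dR}$. Apply Proposition~\ref{universal} to the spaces $M^j$, and regard $\eta$, $h$ and $h'$ as taking values in cochains of $\calG_L$ with coefficients in the $\calM_U$. By functoriality, these maps commute with $\nabla$. Put
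\[
\beta=h-\phi\circ h':M_L\to\calM_J.
\]
Since $N\phi=p\phi N$ and $Nh'=0$, we have for all $y\in M_L$
\begin{equation}\label{relations}
N\eta(y)=0,\qquad(1-\phi)\eta(y)=\partial\beta(y),\qquad N\beta(y)=-\tau(y),\qquad\eta(y)\equiv y\log\chi\ \bmod F^{b_0}\calM_{\dR}.
\end{equation}

It is convenient to enlarge $\calT(V)$. Let $\calT^+$ be the total complex of
\[
M\xrightarrow{\ d_0\ }M\oplus M\oplus(M_L/F^0)\oplus M_L\xrightarrow{\ d_1^+\ }M\oplus(M_L/F^0),
\]
where $d_0$ is as in~\eqref{complex} and $d_1^+(a,b,c,y)=\big((1-p\phi)a-Nb+\tau(y),\ y\bmod F^0\big)$. The quotient $\calT^+/\calT(V)$ is a shifted cone of the identity of $M_L/F^0$. So $\calT(V)\to\calT^+$ is a quasi-isomorphism.
\vs

\noindent{\bf Definition.} Define $f:\calT^+\to\calC^\bullet(\calG_L,\calK)$ as follows.

(1) On $\calT_{\st}(V)$, it is the natural map to the $\calG_L$-invariants of $\calK$.

(2) For $y$ in the summand $M_L$, put $f(y)=\eta(y)+(0,\beta(y),0)$. Here $\eta(y)$ is a $1$-cochain in column $0$, and the second term is a $0$-cochain in column $1$.

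(3) For $\bar y$ in the summand $M_L/F^0$ of the last term, let $f(\bar y)$ be the $1$-cochain $(0,0,\bar y\log\chi)$ in column $1$.

\begin{prop}\label{qis}
The map $f$ is a quasi-isomorphism of complexes.
\end{prop}
\begin{proof}
It commutes with $\nabla$, and it clearly commutes with $\mathbf d$ on the terms in (1) and (3). For $y\in M_L$, the relations~\eqref{relations} give
\begin{align*}
\mathbf d f(y)&=\big(N\eta(y),\ (1-\phi)\eta(y)-\partial\beta(y),\ \eta(y)\bmod F^0\big)-N\beta(y)\\
&=\big(0,\ 0,\ (y\bmod F^0)\log\chi\big)+\tau(y),
\end{align*}
where the last summand lies in column $2$. This is $f(d_1^+(0,0,0,y))$, so $f$ is a map of complexes.

To see that it is a quasi-isomorphism, we may fix the degree $j$ of the differential forms. The two copies of $\calM^j_J$ form a subcomplex of $\calK$, and so does $\calM^j_{\dR}/F^0$. The quotient by their sum is $[\calM^j_I\xrightarrow{N}\calM^j_I]$. Correspondingly, $\calT^+$ has a subcomplex formed by the second summand $M^j$ of the middle term and the summand $M^j$ of the last term, and another formed by the two copies of $M^j_L/F^0$. The map $f$ respects these subcomplexes. Up to shift, it induces on them and on the quotient the maps
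\begin{align*}
[M^j\xrightarrow{N}M^j]&\to\calC^\bullet\big(\calG_L,\calM^j_J\xrightarrow{N}\calM^j_J\big),\\
(M^j_L/F^0)\oplus(M^j_L/F^0)[-1]&\xrightarrow{(1,\ \log\chi)}\calC^\bullet\big(\calG_L,\calM^j_{\dR}/F^0\big),\\
[M^j\xrightarrow{N}M^j]\oplus M^j_L[-1]&\xrightarrow{(1,\ \eta)}\calC^\bullet\big(\calG_L,\calM^j_I\xrightarrow{N}\calM^j_I\big).
\end{align*}
The second is a quasi-isomorphism by Proposition~\ref{kato}. The first and third are quasi-isomorphisms by Proposition~\ref{universal}(iii) and Lemma~\ref{reduction}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The complex $\calT(V)$ is a bounded complex of Banach spaces, and $f$ is continuous. By Lemma~\ref{LB}, the quasi-isomorphism of Lemma~\ref{resolution} remains one after applying $\Hom(\calT(V),-)$. So $f|_{\calT(V)}$ lifts, up to homotopy, to a continuous map of complexes $\calT(V)\to\calC^\bullet(\calG_L,V)$. By Proposition~\ref{qis}, its cone is an exact complex of Banach spaces. The cone is therefore contractible, and the map is a homotopy equivalence.

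The third summand of~\eqref{complex} is sent by $f$ to the invariants in $\calC^\bullet(\calG_L,\calM_{\dR}/F^0)[-1]$. The inclusion of this complex into $\calC^\bullet(\calG_L,\calK)$ induces, up to sign, the connecting map of~\eqref{fundamental}. This proves the statement about $\exp$.

For $\exp^*$, let $\calK'=[\calM_{\dR}/F^{b_0}\to\calM_{\dR}/F^0]$, in columns $0$ and $1$. It contains $F^0\calM_{\dR}/F^{b_0}$ as a quasi-isomorphic subcomplex. There is a map $\calK\to\calK'$, given by the natural map in column $0$ and the third projection in column $1$, and it is compatible with the maps from $V$. By the last relation in~\eqref{relations}, its composite with $f$ factors as
\[
\calT(V)\to[M_L\to M_L/F^0]\oplus F^0M_L[-1]\xrightarrow{(1,\ \log\chi)}\calC^\bullet(\calG_L,\calK'),
\]
where the map to $F^0M_L[-1]$ is the projection onto the fourth summand. Since $F^0M_L$ is a quasi-isomorphic subcomplex of $[M_L\to M_L/F^0]$, this projection induces $\exp^*$.

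Finally, \eqref{les} is the cohomology sequence of $0\to\calT_{\st}(V)\to\calT(V)\to F^0M_L[-1]\to0$.
\end{proof}

\noindent{\bf Remark.} The maps of~\cite{Ze} have two further components, and the proof identifies these as well. The component $H^i(L,V)\to H^i_{\dR}(V)$ of the dual exponential is induced by the projection of~\eqref{complex} onto its first term. The component $H^{i-2}_{\dR}(V)\to H^i(L,V)$ of the exponential sends $y$ to the image of $y\log\chi$ under the connecting map. Since $(\tau(y),y\bmod F^0)$ is a coboundary in $\calT^+$, this is, up to sign, the class of $\tau(y)$ in the last term of~\eqref{complex}.

\subsection{Torsion coefficients}

Choose a subcomplex $\calT^\circ\subset\calT(V)$ whose terms are open bounded $\ZZ_p$-submodules. This is possible because $\calT(V)$ is bounded and its differentials are continuous.

\begin{cor}\label{torsion}
Let $T\subset V$ be a $\calG_L$-stable lattice, and let $i\geq0$. There is a constant $c$ such that for all $n\geq1$ there are homomorphisms
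\[
H^i(L,T/p^n)\to H^i(\calT^\circ/p^n)\qquad\text{and}\qquad H^i(\calT^\circ/p^n)\to H^i(L,T/p^n)
\]
whose composites in both orders are multiplication by $p^c$.
\end{cor}
\begin{proof}
The terms of $\calC^\bullet(\calG_L,T)$ are open and bounded in those of $\calC^\bullet(\calG_L,V)$, and $\calC^\bullet(\calG_L,T)/p^n=\calC^\bullet(\calG_L,T/p^n)$. Consider the two maps which form the homotopy equivalence, and the homotopies in degrees $\leq i+1$. After multiplication by a fixed power of $p$, they all respect the lattices. Now reduce modulo $p^n$.
\end{proof}

%++++++++++++++++++++++++++++++++

\section{Bijectivity of the exponential maps}

\subsection{The $\psi$-operator}

Let $L$ be standard, and let $V$ be semistable with Hodge-Tate weights in $[h_0,h_1]$. Define $\calP(V)$ by the exact sequence
\begin{equation}\label{P}
0\to(M_L/F^0)[-1]\to\calT_{\st}(V)\to\calP(V)\to0.
\end{equation}
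Then $\calP(V)$ is an extension of $\fib(1-\phi:M\to M)$ by $\fib(1-p\phi:M\to M)[-1]$.

\begin{prop}\label{slopes}
The complexes $\fib(1-\phi:M\to M)$ and $\calP(V)$ have no cohomology outside the degrees $[h_0,h_1+1]$. If $h_1<0$, they are exact.
\end{prop}
\begin{proof}
Replacing $V$ by $V(-1)$ replaces $\phi$ by $p\phi$ and lowers the weights by $1$. It is therefore enough to treat $\fib(1-\phi)$.

The linearisation of $\phi$ is bijective, so we have a decomposition of complexes $M=\bigoplus_aX^a\phi(M)$, where $a\in\{0,\dots,p-1\}^m$. Define $\psi:M\to M$ by $\psi\big(\sum X^a\phi(x_a)\big)=x_0$. The $a$th summand is isomorphic to the Koszul complex of the operators $\nabla_i+a_i/p$ on $D$, where $\nabla_i=\nabla(\vartheta_i)$. Let $D^\circ$ be a finitely generated $R_0$-submodule which spans $D$. As $\nabla_i\phi=p\phi\nabla_i$, the module $R_0\phi^n(D^\circ)$ is stable under the $\nabla_i$ for $n\gg0$. Hence $\nabla_i+a_i/p$ is invertible if $a_i\neq0$. So $\ker\psi$ is exact, and $\psi$ is a quasi-isomorphism. Since $\psi(1-\phi)=\psi-1$, the complexes $\fib(1-\phi)$ and $\fib(\psi-1)$ are quasi-isomorphic.

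Put $E=W((\Frac k)^{\pf})[1/p]$. The map $\iota:L_0\to E$ is isometric. Setting $z=0$ in the comparison isomorphism shows that $D\otimes_{L_0}E$ is the filtered $(\phi,N)$-module of the restriction of $V$ to the absolute Galois group of $E\otimes_{K_0}K$. This module is weakly admissible, so its Frobenius slopes lie in $[-h_1,-h_0]$. By the Dieudonn\'e-Manin theorem, the linearisation $\Phi_n$ of $\phi^n$ on $D$ satisfies $\|\Phi_n\|\leq Cp^{nh_1}$ and $\|\Phi_n^{-1}\|\leq Cp^{-nh_0}$ for some constant $C$. The monomials $X^a$ with $0\leq a_i<p^n$ form an orthonormal basis of $L_0$ over $\phi^n(L_0)$, and $\psi^n$ is $\Phi_n^{-1}$ followed by a coordinate projection. On $M^j$ we obtain
\[
\|\phi^n\|\leq Cp^{n(h_1-j)},\qquad\|\psi^n\|\leq Cp^{n(j-h_0)}.
\]
Thus $1-\phi$ is invertible on $M^j$ for $j>h_1$. It follows that $\fib(1-\phi)$ has no cohomology in degrees $>h_1+1$, and none at all if $h_1<0$. Likewise $\psi-1$ is invertible on $M^j$ for $j<h_0$, so $\fib(\psi-1)$ has no cohomology in degrees $<h_0$.
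\end{proof}

\subsection{Proof of Theorem~\ref{iso}}

Suppose first that $L$ is standard and $V$ is semistable. The complex $F^0M_L$ is concentrated in degrees $\geq h_0$, and $M_L/F^0$ in degrees $\leq h_1-1$.

Let $i\leq h_0$. By~\eqref{les} we have $H^i_{\st}(L,V)=H^i(L,V)$. By~\eqref{P} and Proposition~\ref{slopes}, the map $H^{i-1}(M_L/F^0)\to H^i_{\st}(L,V)$ is injective, and it is bijective if $i<h_0$. In the latter case we also have $H^{i-1}(M_L/F^0)=H^{i-1}_{\dR}(V)$. This proves (i).

By~\eqref{P} and Proposition~\ref{slopes} again, $H^i_{\st}(L,V)=0$ for $i>h_1+1$. By~\eqref{les}, $\exp^*$ is therefore surjective for $i=h_1+1$ and bijective for $i>h_1+1$. In the latter case $H^{i-1}(F^0M_L)=H^{i-1}_{\dR}(V)$. This proves (ii).

Now let $L$ be a field with a finite $p$-basis, and let $V$ be de Rham. Choose $L'/L$ as in Proposition~\ref{monodromy}. The ring $\OB_{\dR}$ is the same for $L$ and $L'$, and the definitions in Section~\ref{expdef} do not depend on coordinates. So the maps~\eqref{maps} for $L'$ commute with $\Gal(L'/L)$, and those for $L$ are obtained by taking invariants. Taking invariants under a finite group is exact on $\QQ_p$-vector spaces, which finishes the proof. \qed

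\subsection{Tate twists and formal schemes}

For standard $L$, write $H^i(k,\QQ_p(r))$ for the $i$th cohomology group of $\fib(1-p^{-r}\phi:\Omega^\bullet\to\Omega^\bullet)$. This is the rational syntomic cohomology of $k$. Let $\Omega^\bullet_L$ be the continuous de Rham complex of $L$.

\begin{cor}\label{twists}
Let $L$ be standard, or a field as in Theorem~\ref{iso}, and let $r\in\ZZ$. Then
\[
H^i(L,\QQ_p(r))\cong H^{i-1}(\Omega_L^\bullet)\qquad\text{for }i\neq r,r+1.
\]
If $L$ is standard, there are exact sequences
\begin{gather*}
0\to\Omega_L^{r-1}/d\Omega_L^{r-2}\xrightarrow{\exp}H^r(L,\QQ_p(r))\to H^r(k,\QQ_p(r))\oplus H^{r-1}(k,\QQ_p(r-1))\to0,\\
0\to H^{r+1}(k,\QQ_p(r))\oplus H^r(k,\QQ_p(r-1))\to H^{r+1}(L,\QQ_p(r))\xrightarrow{\exp^*}(\Omega_L^r)^{d=0}\to0.
\end{gather*}
\end{cor}
\begin{proof}
The first statement is Theorem~\ref{iso} with $h_0=h_1=r$. For $V=\QQ_p(r)$ we have $N=0$ and $F^0M_L=\Omega_L^{\geq r}$. Hence $H^i(\calP(V))=H^i(k,\QQ_p(r))\oplus H^{i-1}(k,\QQ_p(r-1))$, and this vanishes for $i\neq r,r+1$ by Proposition~\ref{slopes}. The sequences now follow from~\eqref{les} and~\eqref{P}.
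\end{proof}

\noindent{\bf Note.} The first sequence lies in the range of the known comparison theorems; compare Kurihara's exponential map for Milnor $K$-groups~\cite{Ku}. For a field $L$ and $r=0$, the second sequence is a form of Miki's theorem~\cite{Mi} on $\ZZ_p$-extensions. For $r=1$, it maps the rational Tate module of the Brauer group of $L$ onto the space of closed $1$-forms.

\begin{cor}\label{global}
Let $\mathfrak X$ be a quasi-compact smooth formal scheme of relative dimension $m$ over $O_K$, with generic fibre $X$. Let $V=T[1/p]$, where $T$ is a crystalline $\ZZ_p$-local system on $X$ with Hodge-Tate weights in $[h_0,h_1]$. Then
\[
H^i(X,V)\cong H^{i-1}_{\dR}\big(X,\DD_{\dR}(V)\big)
\]
for $i<h_0$ and for $i>h_1+m+1$. If $h_1<0$, this holds for all $i$.
\end{cor}
\begin{proof}
Let $\nu$ be the projection from the pro-\'etale site of $X$ to the Zariski site of $\mathfrak X$. Let $M_X$ be the de Rham complex of $\DD_{\dR}(V)$, viewed as a complex of sheaves on $\mathfrak X$. With the period sheaves of~\cite[\S6]{Sc}, the definitions of Section~\ref{expdef} give morphisms
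\[
(M_X/F^0)[-1]\xrightarrow{\ \exp\ }R\nu_*V\xrightarrow{\ \exp^*\ }F^0M_X[-1]
\]
in the derived category. The connected affine opens of $\mathfrak X$ which are \'etale over a torus form a basis. Each of them is of type (b) for a finite unramified extension of $K$. On such an open, pro-\'etale cohomology of $V$ is Galois cohomology~\cite[Theorem 4.9]{Sc}, and we recover the maps~\eqref{maps}.

By Theorem~\ref{main} and Proposition~\ref{slopes}, the cohomology sheaves of the cone of $\exp$ lie in degrees $\geq h_0$. Those of $\fib(\exp^*)$ lie in degrees $\leq h_1+1$, and they vanish if $h_1<0$. Moreover, $F^0M_X$ is concentrated in degrees $\geq h_0$, and $M_X/F^0$ in degrees $\leq h_1-1$. The result follows, since $\mathfrak X$ has Zariski cohomological dimension at most $m$.
\end{proof}

%++++++++++++++++++++++++++++++++

\end{document}
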